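\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\toweakstar}{\overset{*}{\rightharpoonup}}
\newcommand{\restrict}{\mathbin{\vrule height 1.4ex depth 0pt width 0.12ex
  \vrule height 0.12ex depth 0pt width 1.1ex}}
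\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Lower semicontinuity in BV by folding]
{Lower semicontinuity in BV by folding onto a generic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak* lower semicontinuity theorem in
$\BV(\Omega;\R^m)$ for signed quasiconvex Carath\'eodory integrands of linear
growth, boundary term included. The proof needs no information about the
singular part of a derivative. It uses neither Alberti's Rank-One Theorem nor
the rigidity lemma, tangent measures and generalized Young measures of
Rindler's proof [\textit{Adv.\ Calc.\ Var.} 5 (2012), 127--159]. Instead, we
apply quasiconvexity to the sum of the translates of a cut-off function along a
fine lattice. By Fubini's Theorem, the translates of a singular measure along
almost every lattice are mutually singular, so the summation leaves the
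singular energy unchanged.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove the following result, which is Theorem~1.1
of Rindler~\cite{Rin12}, directly from the definition of quasiconvexity.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $n_\Omega$ its inner
unit normal. Suppose that $f\colon\cl\Omega\times\R^{m\times d}\to\R$ is a
Carath\'eodory function, quasiconvex in the second variable, with
$\abs{f(x,A)}\le M(1+\abs A)$. Suppose also that the limit
\begin{equation}\label{eq:finfty}
  f^\infty(x,A):=\lim_{x'\to x,\;t\to\infty}\frac{f(x',tA)}{t}
\end{equation}
exists and is continuous on $\cl\Omega\times\R^{m\times d}$. Then
\begin{equation}\label{eq:F}
\begin{aligned}
  \Fcal(u):={}&\int_\Omega f(x,\nabla u)\dd x
   +\int_\Omega f^\infty\Bigl(x,\frac{\di D^su}{\di\abs{D^su}}\Bigr)\dd\abs{D^su}\\
  &+\int_{\partial\Omega}f^\infty\bigl(x,u|_{\partial\Omega}\otimes n_\Omega\bigr)
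   \dd\Hcal^{d-1}
\end{aligned}
\end{equation}
satisfies $\Fcal(u)\le\liminf_{j}\Fcal(u_j)$ whenever $u_j\toweakstar u$ in
$\BV(\Omega;\R^m)$.
\end{theorem}

Theorems of this type are due to Ambrosio \& Dal Maso~\cite{AD92} and Fonseca
\& M\"uller~\cite{FM93}, and for signed integrands to Kristensen \&
Rindler~\cite{KR10a,KR10b}. The difficulty lies at the singular points of $Du$.
Quasiconvexity applies to affine or periodic boundary values, and near such a
point $u$ need not resemble an affine map.

The proofs known to us overcome this by first finding structure in $D^su$. The
original ones use Alberti's Rank-One Theorem~\cite{Alb93} to see that blow-ups
depend on one variable only, and then glue copies of them into a staircase.
Rindler~\cite{Rin12}, whose work is closest to ours in aim, obtains the shape of
the blow-ups from a rigidity lemma instead. His proof distinguishes cases
according to the rank of the polar of $D^su$, keeps the staircase, and is carried
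out with tangent measures and tangent Young measures; see~\cite{BCMS13,MMS14} for
related arguments under general differential constraints. A later route combines
the Rank-One Theorem with the convexity theorem of Kirchheim \&
Kristensen~\cite{KK16}, or with a substitute for it;
see~\cite{ADR20,KRa22,Sca26}. It is very short once the Rank-One Theorem is
granted. That theorem now has shorter proofs, which rest on Fourier multiplier
estimates~\cite{DR16}, on the geometry of sets of finite perimeter~\cite{MV19},
or on a weak-type Korn inequality~\cite{AA26}.

Our observation is that no structure is needed, because any compactly supported
function can be made periodic by summing its translates. For a cut-off function
$\phi$ and a fine lattice $T\Z^d$, consider
\[
  w_j(x):=\sum_{k\in\Z^d}(\phi u_j)(x+Tk).
\]
We say that $\phi u_j$ has been \emph{folded} onto the torus $\R^d/T\Z^d$. The
derivative of $w_j$ has two parts. The part coming from $u_j\otimes\nabla\phi$ is
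a Riemann sum and therefore almost constant. The part coming from $\phi Du_j$ has
the same energy as $\phi Du_j$, except where different translates overlap. Let
$\lambda$ be the weak* limit of $\abs{Du_j}$. For almost every matrix $T$ the
translates of its singular part $\lambda^s$ do not overlap at all, so in the limit
only the absolutely continuous part $\lambda^a$ contributes to the error. For a
quasiconvex, $L$-Lipschitz function $h$ with $h(0)=0$ and recession function
$h^\#$, testing with $w_j$ thus gives
\[
  h^\#\bigl(Du(B)\bigr)\le\liminf_{j\to\infty}\int_B h(Du_j)+2L\,\lambda^a(B)
\]
on every ball $B$ with $\lambda(\partial B)=0$. The last term disappears upon
differentiation with respect to $\lambda^s$, and this settles the singular points.
No blow-up limit is formed and the rank of a matrix plays no role in this step.
The only results we quote are the four textbook facts (F1)--(F4) of
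Section~\ref{sc:setup}.

We have not found this use of a generic lattice in the literature. The rest of the
proof consists of known ideas. Differentiating the limit of the energy measures is
the method of Fonseca \& M\"uller~\cite{FM92}. The cut-off argument at regular
points goes back to Morrey~\cite{Mor52} and Meyers~\cite{Mey65}, periodic test
functions appear in Ball \& Murat~\cite{BM84}, and the boundary term is handled by
extension by zero as in~\cite{KR10b,Rin12}. It is classical that a singular measure
is singular to almost all of its translates. Finally, sequences with mutually
singular concentrations are added by Kristensen \&
Rai\c{t}\u{a}~\cite{KRa21,KRa22}, for the different purpose of generating a given
Young measure.

Section~\ref{sc:setup} fixes notation and extends the quasiconvexity inequality to
periodic $\BV$-functions. Section~\ref{sc:folding} describes the folding. In
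Section~\ref{sc:Jensen} we prove two Jensen-type inequalities on balls and
differentiate them to obtain Theorem~\ref{thm:main}.

\section{Setup}\label{sc:setup}

\subsection{Notation}

We work on $\R^d$ or on a torus $\Tbb=\R^d/T\Z^d$, where $T\in\R^{d\times d}$ is
invertible. Both carry Lebesgue measure $\Lcal^d$, and we write
$\abs E:=\Lcal^d(E)$; thus $\abs\Tbb=\abs{\det T}$. For a finite, possibly
matrix-valued measure $\nu$, we denote by $\abs\nu$ its total variation measure, by
$\norm\nu$ the total mass of $\abs\nu$, by $\nu\restrict E$ its restriction to $E$,
and by $\nu=\nu^a+\nu^s$ its Lebesgue decomposition. For a positive measure
$\sigma$, $\frac{\di\nu}{\di\sigma}$ is the density of the part of $\nu$ that is
absolutely continuous with respect to $\sigma$. Balls are open. For $u\in\BV$ we
write $Du=\nabla u\,\Lcal^d+D^su$, and $u_j\toweakstar u$ in $\BV$ means that
$u_j\to u$ in $\Lrm^1$ and $\sup_j\norm{Du_j}<\infty$.

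We use the following facts from~\cite{AFP00}.
\begin{itemize}
\item[(F1)] \emph{Weak* convergence} (Theorem~1.59, Proposition~1.62). Consider
measures supported in a fixed compact subset of $\R^d$. Every norm-bounded sequence
has a weakly* convergent subsequence. If $\nu_j\toweakstar\nu$ and
$\abs{\nu_j}\le\lambda_j\toweakstar\lambda$, then $\abs\nu\le\lambda$,
$\limsup_j\lambda_j(K)\le\lambda(K)$ for compact $K$, and $\nu_j(B)\to\nu(B)$ for
balls $B$ with $\lambda(\partial B)=0$.
\item[(F2)] \emph{Differentiation} (Theorem~2.22, Corollary~2.23). For Radon
measures $\nu$ and $\sigma\ge0$ on $\R^d$, the quotient
$\nu(B(x,r))/\sigma(B(x,r))$ tends to $\frac{\di\nu}{\di\sigma}(x)$ as
$r\downarrow0$ for $\sigma$-a.e.\ $x$. Almost every point is a Lebesgue point of a
given locally integrable function.
\item[(F3)] \emph{Traces} (Theorem~3.87, Corollary~3.89). Extension by zero is a
bounded map from $\BV(\Omega;\R^m)$ to $\BV(\R^d;\R^m)$. The extension of $u$ has
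derivative
$Du\restrict\Omega+(u|_{\partial\Omega}\otimes n_\Omega)\,
\Hcal^{d-1}\restrict\partial\Omega$.
\end{itemize}

\subsection{Integrands}

Let $h\colon\R^{m\times d}\to\R$ be $L$-Lipschitz with $h(0)=0$. Its upper
recession function
\[
  h^\#(A):=\limsup_{t\to\infty}\frac{h(tA)}{t}
\]
is $L$-Lipschitz and positively $1$-homogeneous. The \emph{energy} of a finite
$\R^{m\times d}$-valued measure $\nu$ on $\R^d$ or on $\Tbb$ is
\[
  I_h(\nu):=\int h\Bigl(\frac{\di\nu}{\di\Lcal^d}\Bigr)\dd x
  +\int h^\#\Bigl(\frac{\di\nu^s}{\di\abs{\nu^s}}\Bigr)\dd\abs{\nu^s}.
\]
By homogeneity, $\abs{\nu^s}$ may be replaced here by any larger finite singular
measure. It follows that $I_h$ is additive on mutually singular measures and that
\begin{equation}\label{eq:Lip}
  \abs{I_h(\nu_1)-I_h(\nu_2)}\le L\norm{\nu_1-\nu_2}.
\end{equation}

\subsection{Quasiconvexity}

A locally bounded Borel function $h\colon\R^{m\times d}\to\R$ is
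\emph{quasiconvex} if $\abs B\,h(A)\le\int_B h(A+\nabla\psi)\dd x$ for all matrices
$A$, balls $B$ and $\psi\in\Crm_c^\infty(B;\R^m)$.
\begin{itemize}
\item[(F4)] Quasiconvex functions are convex along rank-one lines
\cite[Theorem~5.3]{Dac08}. In particular, if $\abs{h(A)}\le M(1+\abs A)$, then $h$
has slope at most $M$ in each matrix entry, and so it is $L$-Lipschitz with
$L=M\sqrt{md}$.
\end{itemize}

\emph{From here to the end of Section~\ref{ssc:Jensen}, $h$ is quasiconvex and
$L$-Lipschitz, and $h(0)=0$.} The next lemma is standard and is usually derived
from Reshetnyak's Continuity Theorem. We include a direct proof.

\begin{lemma}[Periodic test functions]\label{lem:periodic}
For every torus $\Tbb$, every $w\in\BV(\Tbb;\R^m)$ and every $A\in\R^{m\times d}$,
\[
  \abs\Tbb\,h(A)\le I_h(A\Lcal^d+Dw).
\]
\end{lemma}

\begin{proof}
If $w$ is smooth, regard it as a periodic function on $\R^d$. Test quasiconvexity
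on $B(0,R)$ with $\chi_Rw$, where $\chi_R\in\Crm_c^\infty(B(0,R);[0,1])$ equals $1$
on $B(0,R-1)$ and $\abs{\nabla\chi_R}\le2$. Dividing by $\abs{B(0,R)}$ and letting
$R\to\infty$ gives the claim.

In general we apply this to $\rho_\epsilon*w$, where $\rho_\epsilon\geq 0$ is a
standard mollifier. It remains to show that every finite measure $\nu$ on $\Tbb$
satisfies
\begin{equation}\label{eq:moll}
  \limsup_{\epsilon\downarrow0}I_h(\rho_\epsilon*\nu)\le I_h(\nu).
\end{equation}
By~\eqref{eq:Lip}, both sides are $L$-Lipschitz in $\nu$, so a norm-dense set of
measures suffices. Approximating the polar of $\nu^s$ by a simple function and
using inner regularity, we may assume that $\nu=a\Lcal^d+\sum_{i=1}^nP_i\sigma_i$,
where the $P_i$ are matrices, the $\sigma_i\ge0$ have Lebesgue-null supports, and
the $n+1$ summands have pairwise disjoint compact supports. The supports remain
disjoint after mollification with small $\epsilon$, so each summand can be treated
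separately.

For $a\Lcal^d$, use~\eqref{eq:Lip} and $\rho_\epsilon*a\to a$ in $\Lrm^1$. For a
summand $P\sigma$ and $\eta>0$, choose $C\geq 0$ such that
$h(tP)\le t(h^\#(P)+\eta)+C$ for all $t\ge0$. Then
\[
  I_h(\rho_\epsilon*P\sigma)\le\bigl(h^\#(P)+\eta\bigr)\norm\sigma
  +C\,\abs{\operatorname{supp}(\rho_\epsilon*\sigma)}
  \;\to\;I_h(P\sigma)+\eta\norm\sigma
\]
as $\epsilon\downarrow0$. Since $\eta$ is arbitrary, \eqref{eq:moll} follows.
\end{proof}

\section{Folding onto a torus}\label{sc:folding}

\subsection{Periodization}

Let $\pi\colon\R^d\to\Tbb=\R^d/T\Z^d$ be the quotient map. The pushforward $\pi_*$
does not increase the norm of a measure. For $b\in\Lrm^1(\R^d)$, possibly vector-
or matrix-valued,
\[
  \pi_*(b\Lcal^d)=(\Pi b)\Lcal^d,\qquad\text{where}\qquad
  \Pi b(x):=\sum_{k\in\Z^d}b(x+Tk).
\]
If $v\in\BV(\R^d;\R^m)$ has compact support, then integration by parts against
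smooth periodic functions shows that $\Pi v\in\BV(\Tbb;\R^m)$ and
$D(\Pi v)=\pi_*Dv$.

\begin{lemma}[Folding estimates]\label{lem:folding}
\leavevmode
\begin{itemize}
\item[(i)] Let $\pi$ be injective on an open set $U\subset\R^d$. Then every finite
$\R^{m\times d}$-valued measure $\nu$ on $\R^d$ satisfies
\[
  \abs{I_h(\pi_*\nu)-I_h(\nu)}\le2L\,\abs\nu(\R^d\setminus U).
\]
\item[(ii)] For every fixed $b\in\Lrm^1(\R^d;\R^{m\times d})$,
\[
  \Bigl\lVert\Pi b-\frac1{\abs\Tbb}\int_{\R^d}b\dd x\Bigr\rVert_{\Lrm^1(\Tbb)}\to0
  \qquad\text{as $T\to0$.}
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $\pi\colon U\to\pi(U)$ is a homeomorphism that preserves Lebesgue
measure, so $I_h(\pi_*(\nu\restrict U))=I_h(\nu\restrict U)$. By~\eqref{eq:Lip},
replacing $\nu\restrict U$ with $\nu$ changes each side by at most
$L\abs\nu(\R^d\setminus U)$.

(ii) Let $Y:=T[0,1)^d$. For each $x$, the average of $\Pi b(x+y)$ over $y\in Y$ is
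$\abs\Tbb^{-1}\int_{\R^d} b\dd x$. Hence the norm in question is at most
\[
  \sup_{y\in Y}\,\norm{\Pi b-\Pi b(\cdot+y)}_{\Lrm^1(\Tbb)}
  \le\sup_{y\in Y}\,\norm{b-b(\cdot+y)}_{\Lrm^1(\R^d)},
\]
which tends to zero because translations are continuous in $\Lrm^1(\R^d)$.
\end{proof}

\subsection{Generic lattices}

A singular measure fits into almost every torus, however small, without overlapping
itself.

\begin{lemma}[Injective folding]\label{lem:generic}
Let $\sigma$ be a finite positive measure on $\R^d$ that is singular with respect
to $\Lcal^d$. Then almost every $T\in\R^{d\times d}$ is invertible and has the
following property: for each $\delta>0$ there is an open set $U\subset\R^d$ with
$\sigma(\R^d\setminus U)<\delta$ on which $\pi$ is injective.
\end{lemma}

\begin{proof}
Let $\sigma$ be concentrated on a Borel set $N$ with $\abs N=0$. By Fubini's
Theorem,
\[
  \int_{\R^d}\sigma(N+z)\dd z=\int_{\R^d}\abs{x-N}\dd\sigma(x)=0,
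\]
so $\sigma(N+z)=0$ for almost every $z$. For $k\in\Z^d\setminus\{0\}$ the linear
map $T\mapsto Tk$ is onto $\R^d$, and thus preimages of null sets are null.
Consequently, almost every $T$ is invertible and satisfies $\sigma(N+Tk)=0$ for all
$k\ne0$. For such $T$, the measure $\sigma$ is concentrated on
\[
  N':=N\setminus\bigcup_{k\ne0}(N+Tk).
\]
Choose a compact $K\subset N'$ with $\sigma(\R^d\setminus K)<\delta$. The compact
set $K-K$ of differences does not meet the closed set $T\Z^d\setminus\{0\}$. The
same is then true of $U-U$ for a small open neighborhood $U$ of $K$, and this says
that $\pi$ is injective on $U$.
\end{proof}

\section{Jensen-type inequalities on balls and lower semicontinuity}
\label{sc:Jensen}

\subsection{Jensen-type inequalities}\label{ssc:Jensen}

In this subsection $u_j,u\in\BV(\R^d;\R^m)$ are supported in a fixed compact set,
and
\[
  u_j\to u\quad\text{in $\Lrm^1$},\qquad\abs{Du_j}\toweakstar\lambda.
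\]
Moreover, $B$ is a ball with $\lambda(\partial B)=0$. By (F1) we have
$\abs{Du}\le\lambda$, and for every cut-off function $\phi\in\Crm_c^\infty(B;[0,1])$,
\begin{equation}\label{eq:cutoff}
  \lim_{j\to\infty}\int_B(1-\phi)\dd\abs{Du_j}=\int_B(1-\phi)\dd\lambda=:e(\phi).
\end{equation}
Note that $e(\phi)\to0$ as $\phi\uparrow1$ in $B$.

The first inequality will be used at regular points.

\begin{proposition}\label{prop:regular}
For every $A\in\R^{m\times d}$,
\[
  \abs B\,h(A)\le\liminf_{j\to\infty}I_h(Du_j\restrict B)+L\,\abs{Du-A\Lcal^d}(B).
\]
\end{proposition}

\begin{proof}
Let $v_j:=\phi(u_j-u)$, and take a torus so large that $\pi$ is injective on $B$.
Apply Lemma~\ref{lem:periodic} to $\Pi v_j$ and subtract
$\abs{\Tbb\setminus\pi(B)}\,h(A)$ from both sides. This gives
$\abs B\,h(A)\le I_h(A\Lcal^d\restrict B+Dv_j)$. On $B$ we have
\[
  A\Lcal^d+Dv_j=Du_j+(A\Lcal^d-Du)-(1-\phi)(Du_j-Du)
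  +(u_j-u)\otimes\nabla\phi\,\Lcal^d,
\]
and the last term tends to zero in norm. By~\eqref{eq:Lip} and~\eqref{eq:cutoff},
the assertion holds up to the error $2Le(\phi)$. Let $\phi\uparrow1$ in $B$.
\end{proof}

The second inequality will be used at singular points. It is the main step.

\begin{proposition}\label{prop:singular}
We have
\[
  h^\#\bigl(Du(B)\bigr)\le\liminf_{j\to\infty}I_h(Du_j\restrict B)+2L\,\lambda^a(B).
\]
\end{proposition}

\begin{proof}
Fix a cut-off function $\phi$ and set
\[
  b_j:=u_j\otimes\nabla\phi,\qquad b:=u\otimes\nabla\phi,\qquad
  A:=\int\phi\dd Du=-\int b\dd x.
\]
Let $T$, $\delta$ and $U$ be as in Lemma~\ref{lem:generic} for $\sigma=\lambda^s$,
and put $t:=1/\abs\Tbb$. The folded function $w_j:=\Pi(\phi u_j)$ satisfies
\[
  tA\Lcal^d+Dw_j=\pi_*(\phi Du_j)+(tA+\Pi b_j)\Lcal^d.
\]
Lemma~\ref{lem:periodic}, estimate~\eqref{eq:Lip} and Lemma~\ref{lem:folding}~(i)
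therefore give
\begin{align*}
  \frac{h(tA)}t
  &\le I_h\bigl(\pi_*(\phi Du_j)\bigr)+L\norm{tA+\Pi b_j}_{\Lrm^1(\Tbb)}\\
  &\le I_h(\phi Du_j)+2L\,\abs{Du_j}(\cl B\setminus U)
     +L\norm{tA+\Pi b_j}_{\Lrm^1(\Tbb)}.
\end{align*}
We pass to the limit $j\to\infty$ in the three terms. For the first,
\eqref{eq:Lip} and~\eqref{eq:cutoff} allow us to replace $\phi Du_j$ with
$Du_j\restrict B$ at the cost of $Le(\phi)$. For the second, $\cl B\setminus U$ is
compact, so
\[
  \limsup_{j\to\infty}\,\abs{Du_j}(\cl B\setminus U)\le\lambda(\cl B\setminus U)
  \le\lambda^a(B)+\delta.
\]
For the third, $b_j\to b$ in $\Lrm^1(\R^d)$ and hence $\Pi b_j\to\Pi b$ in
$\Lrm^1(\Tbb)$. As $\delta>0$ is arbitrary, we obtain for almost every $T$ that
\begin{equation}\label{eq:fixedT}
  \frac{h(tA)}t\le\liminf_{j\to\infty}I_h(Du_j\restrict B)+2L\lambda^a(B)+Le(\phi)
  +L\norm{tA+\Pi b}_{\Lrm^1(\Tbb)}.
\end{equation}

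Now take $s_n\to\infty$ with $h(s_nA)/s_n\to h^\#(A)$. The matrices
satisfying~\eqref{eq:fixedT} are dense, so we can choose such matrices $T_n$ close
enough to $s_n^{-1/d}\,\mathrm{Id}$ that $T_n\to0$ and $h(t_nA)/t_n\to h^\#(A)$,
where $t_n:=1/\abs{\det T_n}$. Since $A=-\int b\dd x$, the last term
of~\eqref{eq:fixedT} tends to zero by Lemma~\ref{lem:folding}~(ii). Thus
\[
  h^\#\Bigl(\int\phi\dd Du\Bigr)
  \le\liminf_{j\to\infty}I_h(Du_j\restrict B)+2L\lambda^a(B)+Le(\phi),
\]
and we conclude by letting $\phi\uparrow1$ in $B$.
\end{proof}

\subsection{Lower semicontinuity}

Neither inequality requires the recession function to be a limit. We therefore
obtain a slightly more general statement at no extra cost. Write $f^\#(x,\cdot)$
for the upper recession function of $f(x,\cdot)$.

\begin{theorem}[Lower semicontinuity in $\BV$]\label{thm:lsc}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let
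$f\colon\cl\Omega\times\R^{m\times d}\to\R$ be a Carath\'eodory function with
$\abs{f(x,A)}\le M(1+\abs A)$. Suppose that for every $x_0\in\cl\Omega$ the function
$f(x_0,\cdot)$ is quasiconvex and
\begin{equation}\label{eq:cont}
  \lim_{x\to x_0,\;\abs A\to\infty}\frac{\abs{f(x,A)-f(x_0,A)}}{\abs A}=0.
\end{equation}
Then the functional~\eqref{eq:F}, with $f^\#$ in place of $f^\infty$, is
sequentially weakly* lower semicontinuous on $\BV(\Omega;\R^m)$.
\end{theorem}

\begin{proof}
By (F4), all $f(x,\cdot)$ are $L$-Lipschitz with the same $L$. Together
with~\eqref{eq:cont}, this shows that $f^\#$ is jointly continuous. Subtracting
$f(x,0)$ from $f$ changes $\Fcal$ by a constant and does not affect $L$, $f^\#$
or~\eqref{eq:cont}, so we may assume that $f(x,0)=0$.

\smallskip
\emph{Step 1: Energy measures.} Extend every $v\in\BV(\Omega;\R^m)$ by zero, let
$Dv$ denote the derivative on all of $\R^d$, and set
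\[
  \mu_v:=f(x,\nabla v)\,\Lcal^d\restrict\Omega
  +f^\#\Bigl(x,\frac{\di D^sv}{\di\abs{D^sv}}\Bigr)\abs{D^sv}.
\]
This measure is supported in $\cl\Omega$ and satisfies $\abs{\mu_v}\le L\abs{Dv}$.
By (F3), $\Fcal(v)=\mu_v(\R^d)$, boundary term included.

Let $u_j\toweakstar u$ in $\BV(\Omega;\R^m)$. By (F3) and (F1) we may pass to a
subsequence along which $\Fcal(u_j)$ tends to its lower limit,
$\mu_{u_j}\toweakstar\mu$ and $\abs{Du_j}\toweakstar\lambda$. Then
$\abs\mu\le L\lambda$, $\abs{Du}\le\lambda$ and $\Fcal(u_j)\to\mu(\R^d)$. It
suffices to prove that $\mu\ge\mu_u$.

\smallskip
\emph{Step 2: Freezing the point.} Fix $x_0\in\cl\Omega$ and $\epsilon>0$, and let
$h:=f(x_0,\cdot)$. By~\eqref{eq:cont} there are $r_0,R>0$ such that, for all
$x\in\cl\Omega\cap B(x_0,r_0)$ and all $A$,
\[
  \abs{f(x,A)-h(A)}\le\epsilon\abs A+\omega(x),\qquad
  \omega(x):=\max_{\abs{A'}\le R}\abs{f(x,A')-h(A')}\le2LR.
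\]
For these $x$ it follows that $\abs{f^\#(x,A)-h^\#(A)}\le\epsilon\abs A$. From now
on $B=B(x_0,r)$ with $r<r_0$ and $\lambda(\partial B)=0$; the latter excludes only
countably many radii. Integrating the two bounds and using (F1), we get
\begin{equation}\label{eq:freeze}
  \liminf_{j\to\infty}I_h(Du_j\restrict B)
  \le\mu(B)+\epsilon\lambda(B)+\int_{B\cap\Omega}\omega\dd x.
\end{equation}

\smallskip
\emph{Step 3: Regular points.} By (F2), $\Lcal^d$-almost every $x_0\in\Omega$ is a
Lebesgue point of $f(\cdot,A)$ for all rational matrices $A$ and satisfies, as
$r\downarrow0$,
\[
  \frac{\mu(B)}{\abs B}\to\frac{\di\mu}{\di\Lcal^d}(x_0),\quad
  \frac{\lambda(B)}{\abs B}\to\frac{\di\lambda}{\di\Lcal^d}(x_0)<\infty,\quad
  \frac{\abs{Du-\nabla u(x_0)\Lcal^d}(B)}{\abs B}\to0.
\]
If rational matrices $A_1,\dots,A_n$ form an $\eta$-net of $\{\abs A\le R\}$, then
$\omega(x)\le2L\eta+\sum_i\abs{f(x,A_i)-f(x_0,A_i)}$. Since $\eta>0$ is arbitrary,
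$\abs B^{-1}\int_{B\cap\Omega}\omega\dd x\to0$. Insert~\eqref{eq:freeze} into
Proposition~\ref{prop:regular} with $A=\nabla u(x_0)$, divide by $\abs B$, and let
first $r\downarrow0$ and then $\epsilon\downarrow0$. The result is
\[
  f\bigl(x_0,\nabla u(x_0)\bigr)\le\frac{\di\mu}{\di\Lcal^d}(x_0).
\]
As $\mu$ is supported in $\cl\Omega$ and $\abs{\partial\Omega}=0$, this means that
$\mu_u^a\le\mu^a$.

\smallskip
\emph{Step 4: Singular points.} By Step~1 we can write $D^su=p\,\lambda^s$ and
$\mu^s=q\,\lambda^s$. By (F2), $\lambda^s$-almost every $x_0\in\cl\Omega$
satisfies, as $r\downarrow0$,
\[
  \frac{Du(B)}{\lambda^s(B)}\to p(x_0),\qquad
  \frac{\mu(B)}{\lambda^s(B)}\to q(x_0),\qquad
  \frac{\abs B+\lambda^a(B)}{\lambda^s(B)}\to0.
\]
Proposition~\ref{prop:singular} and~\eqref{eq:freeze} give
\[
  f^\#\bigl(x_0,Du(B)\bigr)\le\mu(B)+\epsilon\lambda(B)+2LR\,\abs B+2L\lambda^a(B).
\]
Divide by $\lambda^s(B)$ and let first $r\downarrow0$ and then
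$\epsilon\downarrow0$. Since $f^\#(x_0,\cdot)$ is continuous and positively
$1$-homogeneous, we find $f^\#(x_0,p(x_0))\le q(x_0)$. By homogeneity again,
\[
  \mu_u^s=f^\#(x,p)\,\lambda^s\le q\,\lambda^s=\mu^s.
\]
Together with Step~3, this proves $\mu_u\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypotheses of Theorem~\ref{thm:lsc}. We allow $f(x,\cdot)$ to be
continuous and quasiconvex only for $x$ in a set $G\subset\cl\Omega$ of full
measure. For any $x\in\cl\Omega$, take $x_k\in G$ with $x_k\to x$. The quasiconvex,
$L$-Lipschitz functions $A\mapsto f(x_k,kA)/k$ converge to $f^\infty(x,\cdot)$
pointwise, hence locally uniformly, so $f^\infty(x,\cdot)$ is quasiconvex. Redefine
$f(x,\cdot):=f^\infty(x,\cdot)$ for $x\notin G$. This preserves $\Fcal$ and the
growth bound, and it preserves~\eqref{eq:finfty} because $f^\infty$ is continuous
and positively $1$-homogeneous. Now every $f(x,\cdot)$ is quasiconvex, and
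$f^\#=f^\infty$.

To check~\eqref{eq:cont}, let $x_k\to x_0$ and $A_k=t_kP_k$ with $t_k\to\infty$ and
$\abs{P_k}=1$. By compactness we may assume that $P_k\to P$. Then
\[
  \frac{\abs{f(x_k,A_k)-f(x_0,A_k)}}{\abs{A_k}}
  \le2L\abs{P_k-P}+\Bigl\lvert\frac{f(x_k,t_kP)}{t_k}-\frac{f(x_0,t_kP)}{t_k}
  \Bigr\rvert\to0,
\]
since both quotients on the right tend to $f^\infty(x_0,P)$.
\end{proof}

\begin{remark}[Recession functions]
Condition~\eqref{eq:cont} is trivially true if $f$ does not depend on $x$.
Theorem~\ref{thm:lsc} thus covers every quasiconvex $f=f(A)$ of linear growth, with
the upper recession function as in~\cite{AD92,KR10a}. For such $f$ the
limit~\eqref{eq:finfty}, which the argument of~\cite{Rin12} requires, need not
exist~\cite{Mul92}.
\end{remark}

\begin{remark}[Symmetric gradients]
Apart from (F3), we have used only the product rule, integration by parts, and the
fact that $D$ commutes with mollification and folding. The proof is therefore
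unchanged if $Du$ and all tensor products are replaced by their symmetric parts,
$f(x,\cdot)$ is defined on symmetric matrices with $A\mapsto f(x,(A+A^T)/2)$
quasiconvex, and (F3) is replaced by its counterpart for functions of bounded
deformation~\cite{Bab15}. This recovers the lower semicontinuity theorem in
$\mathrm{BD}$ of~\cite{Rin11}.
\end{remark}

\end{document}
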